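# Kinematic Edges with Many Flavors: Exact Decay Rates and Their Inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the intermediate particles of a cascade decay mix and have non-zero widths, the kinematic edges are smeared and can merge. We obtain the differential decay rates in closed form for any number of scalar or spin-1/2 flavors, with CP violation and off-diagonal widths. We then solve the inverse problem. One same-flavor spectrum determines the masses of the parent and of the invisible daughter, as well as the intermediate spin. For up to three flavors, under explicit non-degeneracy conditions, the flavor-tagged spectra determine the complete mass and width matrices up to rephasing, however strongly the edges overlap. With four or more flavors, uniqueness holds for almost all nearly degenerate multiplets but has exceptions. At small width, the same information is carried by two features that do not rely on the Breit-Wigner approximation. Finally, we show that $n$ events reveal a two-flavor splitting at every mixing angle precisely when $\Delta m/\Gamma\gg(n\Gamma/m)^{-1/2}$.

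## I. Introduction

New particles that decay to an invisible state are often studied through the cascade

$$A\to XB\to XYC, \tag{1}$$

where $X$ and $Y$ are massless leptons and $C$ is not detected. If $B$ is on-shell, the distribution of $s=(p_X+p_Y)^2$ ends at the kinematic edge $s=S(m_B^2)$ [1, 2], where

$$S(t)=\frac{(a-t)(t-c)}{t},\qquad a\equiv m_A^2,\quad c\equiv m_C^2 . \tag{2}$$

The edge gives one relation among three masses. It is also unchanged by $m_B\to m_Am_C/m_B$.

Grossman, Martone and Robinson (GMR) [3] computed this distribution when $B$ has two oscillating flavors with non-zero widths. They assumed CP conservation and widths that are diagonal in the mass basis, and worked to leading order in $\epsilon=\Gamma/m$. They counted eight observables for eight parameters, and proposed that two edges are resolvable when $x=\Delta m/\Gamma>1$. They left three flavors and CP violation for future work. They also left open whether off-shell effects distinguish a scalar from a fermion with vectorial couplings.

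Several related problems have been studied. Split edges at negligible width are treated in Refs. [4, 5], and integrated oscillation probabilities, including CP violation, in Refs. [6, 7]. Overlapping resonances with common decay channels are described by a matrix propagator [8, 9]. When $B$ is too heavy to be on-shell, the shape of the dilepton spectrum is known to be sensitive to masses and spins [10–13].

To our knowledge, it has not been shown that smeared edges determine the underlying parameters. A parameter count cannot settle this. The variable $s$ folds two values of $p_B^2$ onto one another, and the rates contain only moduli of amplitudes. Even a directly measured line shape of $N$ interfering resonances generally admits $2^{N-1}$ sets of couplings [14–16]. Similar reconstructions for photonic lattices use measured phases [17] or a known chain geometry [18].

In this paper we give the rates for any number $N$ of flavors and prove that they can be inverted. Section II sets up the propagator and the kinematics, and Sec. III presents the rates. Section IV contains the main results: uniqueness of the masses, spin and mixing parameters, its small-width form, and a sharp statistical criterion for detecting a splitting. The derivations are in the appendices.

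## II. Non-Zero Widths

### A. Matrix Propagator

We keep the interactions of Ref. [3]. The two vertices are flavor-universal Yukawa couplings with chiral coefficients $g^X_{L,R}$ and $g^Y_{L,R}$. Either $B$ is a scalar and $A,C$ are fermions, or $B$ is a fermion and $A,C$ are scalars. Only the chain (1) contributes, $X$ and $Y$ are distinguishable, and the width of $A$ is neglected. We take $m_C>0$.

With $t=p_B^2$, the scalar propagator in the flavor basis is $iG(t)$, where

$$G(t)=(t-H)^{-1},\qquad H=M^2-iW . \tag{3}$$

Here $M^2$ and $W$ are arbitrary positive definite Hermitian $N\times N$ matrices. The fermion propagator is $i(\gamma\cdot p_B+\sqrt H)G$, with the principal square root. Throughout, "exact" means exact for these propagators. We call any matrix with $W=i(H-H^\dagger)/2>0$ *dissipative*.

The phases of the flavor states are unobservable, so $H$ can be known only up to a *rephasing*,

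$$H\to\Phi H\Phi^\dagger,\qquad \Phi\ \text{diagonal and unitary}. \tag{4}$$

This leaves $2N^2-N+1$ real parameters, which is sixteen for three flavors.

We denote the eigenvalues of $H$ by $\mu_j=m_j^2-im_j\Gamma_j$. If $M^2$ and $W$ commute, then

$$H=U\,\mathrm{diag}(\mu_j)\,U^\dagger \tag{5}$$

with $U$ unitary. Reference [3] treats Eq. (5) with $N=2$ and $U$ real. In general $H$ need not even be diagonalizable.

### B. Kinematics and Edge Degeneracy

For $0<s<s_{\max}=(m_A-m_C)^2$, the variable $t$ runs between the two solutions of $S(t)=s$,

$$t_\pm=\tfrac12\big(a+c-s\pm\sqrt\lambda\big),\qquad \lambda=(a+c-s)^2-4ac . \tag{6}$$

They are exchanged by $t\to ac/t$. We say that the edges are *non-degenerate* if

$$\mu_j\mu_k^*\neq ac\qquad\text{for all }j,k. \tag{7}$$

This excludes the finite-width version of the coincidence $m_1m_2=m_Am_C$ noted in Ref. [3]. It allows equal eigenvalues and puts no lower bound on $x$.

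We call $H$ *one-sided* if the $|\mu_j|$ are all greater than $m_Am_C$ or all less than $m_Am_C$. This implies Eq. (7). A narrow, nearly degenerate multiplet is one-sided unless its mass is close to $\sqrt{m_Am_C}$.

## III. Flavor Oscillation

Write $D^{\alpha\beta}(s)=d\Gamma^{\alpha\beta}/ds$, where $\alpha$ and $\beta$ are the flavors of $X$ and $Y$, and let $p(t)=(a-t)(t-c)$. The rates below are derived in Appendix A.

### A. Intermediate Scalars

For scalars,

$$D^{\alpha\beta}_{\rm sc}=g\int_{t_-}^{t_+}p(t)\,|G_{\alpha\beta}|^2dt,\qquad 
g=\frac{(|g_L^X|^2+|g_R^X|^2)(|g_L^Y|^2+|g_R^Y|^2)}{512\pi^3m_A^3}. \tag{8}$$

Let $e_\beta$ be a flavor basis vector, and define matrices $L$ and $Z_\beta$ by

$$L=\log(t_+-H)-\log(t_--H),\qquad HZ_\beta-Z_\beta H^\dagger=-i\,e_\beta e_\beta^\dagger . \tag{9}$$

The second relation is the standard Lyapunov equation for a time-integrated density matrix. It is linear and independent of $s$. Then

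$$D^{\alpha\beta}_{\rm sc}=-2g\,\mathrm{Im}\big[p(H)LZ_\beta\big]_{\alpha\alpha}-g\,\delta_{\alpha\beta}\sqrt\lambda . \tag{10}$$

For $H$ of the form (5), with $L_j$ the eigenvalues of $L$, this becomes

$$D^{\alpha\beta}_{\rm sc}=2g\,\mathrm{Re}\sum_{j,k}U_{\alpha j}U^*_{\beta j}U^*_{\alpha k}U_{\beta k}\frac{p(\mu_j)L_j}{\mu_j-\mu_k^*}-g\,\delta_{\alpha\beta}\sqrt\lambda . \tag{11}$$

The arctangents and logarithms of Ref. [3] are the imaginary and real parts of $L_j$. Their factor $1/(1+x^2)$ comes from $\mu_1-\mu_2^*\simeq-2m\Gamma(x+i)$.

### B. Intermediate Fermions

For fermions,

$$D^{\alpha\beta}_{\rm f}=\int_{t_-}^{t_+}\Big\{g_-\,[p(t)-st]\,|G_{\alpha\beta}|^2+g_+\,s\,|(\sqrt HG)_{\alpha\beta}|^2\Big\}dt, \tag{12}$$

where

$$g_-=\frac{|g_L^Xg_L^Y|^2+|g_R^Xg_R^Y|^2}{256\pi^3m_A^3},\qquad g_+=\frac{|g_L^Xg_R^Y|^2+|g_R^Xg_L^Y|^2}{256\pi^3m_A^3}.$$

A vectorial coupling at either vertex gives $g_+=g_-$. The closed form is

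$$D^{\alpha\beta}_{\rm f}=-2\,\mathrm{Im}\Big[g_-\big(p(H)-sH\big)LZ_\beta+g_+s\sqrt H\,LZ_\beta(\sqrt H)^\dagger\Big]_{\alpha\alpha}-g_-\delta_{\alpha\beta}\sqrt\lambda . \tag{13}$$

We assume $g>0$ for scalars and $g_++g_->0$ for fermions.

### C. CP Violation

For two flavors, $D^{12}/D^{21}=|H_{12}/H_{21}|^2$ at every $s$. An asymmetry therefore requires $[M^2,W]\ne0$, as in neutral meson mixing.

For three flavors an asymmetry is already possible with Eq. (5). Put $z_j=1/(t-\mu_j)$ and $c_j=U_{1j}U_{2j}^*$, so that $G_{12}=\sum c_jz_j$ and $G_{21}=\sum c_j^*z_j$. Since $\sum c_j=0$,

$$|G_{12}|^2-|G_{21}|^2=-4J\,\mathrm{Im}\,(z_1z_2^*+z_2z_3^*+z_3z_1^*), \tag{14}$$

where $J=\mathrm{Im}(c_1c_2^*)$ is the Jarlskog invariant.

## IV. Observables

We say that some spectra *determine* a parameter if any two models that satisfy the stated hypotheses, and give the same spectra on an open interval of the physical region, share that parameter. The couplings are among the unknowns, so no absolute normalization is needed to find the masses or $H$.

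### A. Masses and Spin

**Result 1.** *Any one same-flavor spectrum $D^{\alpha\alpha}$ determines $m_A$, $m_C$, whether $B$ is a scalar or a fermion, and the coupling $g$ or $g_-$. This holds for every $H$, and $N$ need not be known.*

The proof is in Appendix B 1. In particular, no number of mixed scalars can reproduce the spectrum of a vectorially coupled fermion.

### B. Mass and Width Matrices

**Result 2.** *Let $B$ be a scalar, or a fermion with $g_-\ne0$ and $H$ diagonalizable.*

*(a) If $N\le3$ and the edges are non-degenerate, the $N^2$ spectra determine $H$ up to rephasing. For fermions they also determine $g_+$.*

*(b) For $N\geq4$, the same conclusion holds among one-sided matrices, for every $H$ outside a set of measure zero.*

*(c) For each $N\ge4$, the exceptional set in (b) is not empty.*

Parts (a) and (b) are proved in Appendices B 2 and B 3, which also give explicit sufficient conditions for (b).

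For three scalar flavors, Results 1 and 2 fix all nineteen parameters, namely $m_A$, $m_C$, $g$ and the sixteen in $H$, with no discrete ambiguity. In particular, they fix the signs of the CP phases and remove the ambiguity $m_B\to m_Am_C/m_B$. Vanishing mixing angles, equal masses and non-diagonalizable $H$ are all covered.

For part (c), take

$$H_\pm=m^2-i\gamma\pm i\delta K,\qquad 
K=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}, \tag{15}$$

with $m^2\ne m_Am_C$ and $\gamma,\delta$ small and positive. The matrix $iK$ is Hermitian and $K^2=-3$. Hence $G$ and $\sqrt HG$ each have the form $b_0(t)\pm b_1(t)K$, and the moduli of their entries do not depend on the sign. All spectra therefore agree. The rephasing invariant $H_{12}H_{23}H_{31}=\pm i\delta^3$ does not agree. Adding unmixed flavors gives an example for every larger $N$.

The hypothesis $g_-\neq0$ is also necessary. If $g_-=0$, the substitution $t\to ac/t$ in Eq. (12) shows that $H$ and $ac\,(H^*)^{-1}$ give identical spectra. Here the star denotes entrywise conjugation.

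### C. Small Width Regime

The proofs of Results 1 and 2 use analytic continuation of Eq. (3). One may ask whether the information they find is an artifact of constant widths. To answer this, let

$$H=m^2(1+\epsilon h),\qquad G\to\big(t-H-\Delta(t)\big)^{-1},\qquad \|\Delta(t)\|\le {\rm const}\cdot\epsilon\,|t-m^2| \tag{16}$$

in Eqs. (8) and (12). Here $h$ is a fixed dissipative matrix, $m_C<m<m_A$, and $m^2\ne m_Am_C$. The matrix $\Delta$ is otherwise arbitrary and represents the momentum dependence of the self-energy. Put $s_0=S(m^2)$.

Two limits exist as $\epsilon\to0$ at fixed $g$ or $g_\pm$, and neither depends on $\Delta$. The first is the *edge profile*,

$$\epsilon\,D^{\alpha\beta}\Big(s_0+\epsilon\tau\frac{|m^4-ac|}{m^2}\Big)\to g\,s_0\int_\tau^\infty\big|[(r-E)^{-1}]_{\alpha\beta}\big|^2dr . \tag{17}$$

Here $E=h$ if $m^2<m_Am_C$, and $E=-h^*$ otherwise. For fermions, $g$ is replaced by $g_+$.

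The second is the *tail*. For $s_0<s<s_{\max}$ we have $D^{\alpha\beta}\to\delta_{\alpha\beta}T$, with

$$\begin{aligned}
T_{\rm sc}&=g\sqrt\lambda\,\frac{2s_0-s}{s-s_0}+g\,(a+c-2m^2)\Lambda,\\
T_{\rm f}&=\sqrt\lambda\Big(\frac{g_+s}{s-s_0}-2g_-\Big)+g_-(a+c-2m^2-s)\Lambda,
\end{aligned}\qquad \Lambda=\log\frac{t_+-m^2}{t_--m^2}. \tag{18}$$

**Result 3.** *Let $B$ be a scalar, or a fermion with $g_+g_-\ne0$.*

*(a) The tail determines $m_A$, $m_C$, $m$ and the spin of $B$.*

*(b) For $N\le3$, the edge profiles then determine $h$ up to rephasing, for every dissipative $h$.*

*(c) Suppose $N=3$ and $h$ has the form (5), with distinct eigenvalues and all $U_{1j}\ne0$. Then the profiles with $\alpha,\beta\in\{1,2\}$ suffice.*

The limits and Result 3 are derived in Appendix C 1. Part (c) means that electrons and muons alone can fix the three-flavor mixing matrix.

For vectorial couplings, $g_\pm=g$, Eq. (18) gives

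$$T_{\rm f}-T_{\rm sc}=-g\,s\,\Lambda . \tag{19}$$

This difference is of order $\epsilon$ relative to the rate below the edge, but it is of leading order in the tail, where $B$ is always off-shell. It answers the spin question of Ref. [3]: off-shell effects do separate the two cases, whatever the form of $\Delta$.

### D. Edge Resolution

The criterion $x>1$ describes when two steps are separately visible. Result 2 shows that the splitting can still be recovered below it. As in optical imaging [19], the actual limit is statistical.

Consider two scalar flavors of equal width, so that $H$ has the form (5) with real mixing angle $\theta$ and

$$\mu_{1,2}=m^2(1\mp\epsilon x-i\epsilon),\qquad 0<x\le1 . \tag{20}$$

The masses $m_A,m,m_C$ are fixed as in Sec. IV C. They, the width and the normalization are taken as known. Events are Poisson distributed according to Eq. (8), and $n$ is their expected number at zero splitting.

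**Result 4.** *Let $\epsilon\to0$, with $n$ and $x$ depending on $\epsilon$. If $n\epsilon x^2\to\infty$, one test distinguishes the splitting $x$ from zero splitting, with error probabilities that tend to zero uniformly in $\theta$. If $n\epsilon x^2\to0$, then at $\theta=0$ no test does asymptotically better than guessing.*

The proof is in Appendix C 2. The criterion for detecting a splitting at every mixing angle is thus

$$x\gg\frac1{\sqrt{n\epsilon}} . \tag{21}$$

Up to a constant, $n\epsilon$ is the number of events within one width of the edge. The test compares the electron and muon edges, as in Ref. [4], and looks for opposite-flavor events, as in Ref. [6].

## V. Conclusion

Equations (10) and (13) extend the two-flavor, CP-conserving, leading-order rates of Ref. [3] to any number of flavors and arbitrary mass and width matrices. These rates can be inverted. They always fix the external masses and the intermediate spin. Under the hypotheses of Result 2 they also fix every mixing parameter for up to three flavors, and three is the largest number for which this holds without exceptions. At small width, the tail carries the masses and the spin, while the edge profile carries the flavor structure.

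These results concern ideal spectra. We have not included detector resolution, backgrounds, photon radiation, or the interference with the crossed chain that occurs for Majorana $A$ and $C$. We have found the required number of events only for the two-flavor problem of Sec. IV D. The corresponding question for the full three-flavor reconstruction remains open.

## Appendix A: Phase Space Integral

The three-body rate is $d\Gamma=\overline{|\mathcal M|^2}\,ds\,dt/(256\pi^3m_A^3)$. The scalar products are

$$2p_A\cdot p_X=2p_B\cdot p_X=a-t,\qquad 2p_C\cdot p_Y=2p_B\cdot p_Y=t-c,\qquad 2p_X\cdot p_Y=s .$$

For scalar $B$, the two spinor traces give $(|g_L^X|^2+|g_R^X|^2)(a-t)$ and $(|g_L^Y|^2+|g_R^Y|^2)(t-c)$. Averaging over the spin of $A$ gives Eq. (8).

For fermionic $B$, the two terms in the numerator of the propagator produce different lepton helicities and do not interfere. The trace for the momentum term is $4(p_X\cdot p_B)(p_Y\cdot p_B)-2t\,p_X\cdot p_Y=p(t)-st$. The trace for the mass term is $s$. This gives Eq. (12).

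The matrices $H$ and $H^\dagger$ have no common eigenvalue, so Eq. (9) has a unique solution $Z_\beta$. Taking the adjoint of that equation shows that $Z_\beta$ is Hermitian. For real $t$, write its left side as $Z_\beta(t-H^\dagger)-(t-H)Z_\beta$, and multiply by $G$ on the left and $G^\dagger$ on the right. This gives

$$Ge_\beta e_\beta^\dagger G^\dagger=i(GZ_\beta-Z_\beta G^\dagger).$$

Hence $|y^\dagger Ge_\beta|^2=-2\,\mathrm{Im}\,y^\dagger GZ_\beta y$ for any vector $y$.

For a real polynomial $k(t)=k_2t^2+k_1t+k_0$, we have $k(t)G=k(H)G+k_2(t+H)+k_1$. Also, $\mathrm{Im}\,y^\dagger Z_\beta y=0$, and Eq. (9) gives $-2\,\mathrm{Im}\,y^\dagger HZ_\beta y=|y^\dagger e_\beta|^2$. Since $\int_{t_-}^{t_+}G\,dt=L$,

$$\int_{t_-}^{t_+}k(t)\,|y^\dagger Ge_\beta|^2dt=-2\,\mathrm{Im}\,y^\dagger k(H)LZ_\beta y+k_2\,|y^\dagger e_\beta|^2\sqrt\lambda . \tag{A1}$$

The choices $y=e_\alpha$ and $y=(\sqrt H)^\dagger e_\alpha$ give Eqs. (10) and (13).

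## Appendix B: Inversion of the Decay Rates

A hat denotes a second model with the same spectra. For a rational function $F$, put $\bar F(t)=F(t^*)^*$, so that $F\bar F$ is the rational continuation of $|F|^2$ from the real axis. For $\mathrm{Im}\,t\ge0$,

$$\frac{G-G^\dagger}{2i}=-G^\dagger(\mathrm{Im}\,t+W)G<0 . \tag{B1}$$

Thus $G_{\alpha\alpha}$ has neither zeros nor poles in the closed upper half-plane.

### 1. Masses and Spin

Both rates have the form

$$D=\int_{t_-}^{t_+}\big\{[p(t)-st]\,u+s\,v\big\}\,dt$$

with $u,v$ rational in $t$. For scalars, $u=g|G_{\alpha\beta}|^2$ and $v=tu$. For fermions, $u=g_-|G_{\alpha\beta}|^2$ and $v=g_+|(\sqrt HG)_{\alpha\beta}|^2$. This expression is real analytic for all $s<s_{\max}$, including negative $s$, so its values on an interval fix it on that half-line.

For rational $F$, let $\langle F\rangle=t_+F(t_+)+t_-F(t_-)$. This is symmetric in $t_\pm$, and hence rational in $s$. Using $\partial_st_\pm=\mp t_\pm/\sqrt\lambda$ and $p(t_\pm)=st_\pm$, we find

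$$\partial_s\int_{t_-}^{t_+}F\,dt=-\frac{\langle F\rangle}{\sqrt\lambda},\qquad 
\partial_sD=\int_{t_-}^{t_+}(v-tu)\,dt-\frac{s\langle v\rangle}{\sqrt\lambda}. \tag{B2}$$

It follows that $\partial_s^2D=R(s)/\sqrt\lambda$ with $R$ rational.

Take $\alpha=\beta$. Then $D$ is not identically zero. This is clear unless $g_-=0$. In that case it follows from Eq. (B1) and the identity $\sqrt HG(0)=-H^{-1/2}=\pi^{-1}\int_0^\infty r^{-1/2}G(-r)\,dr$, which give $v(0)\ne0$.

Near $s_{\max}$, $D$ is $\sqrt\lambda$ times an analytic function, because the integral is odd under $\sqrt\lambda\to-\sqrt\lambda$. Since $\lambda$ has a simple zero there, $D$ vanishes to half-integer order and cannot be linear. Thus $R\not\equiv0$. The rational function $(\partial_s^2D)^2=R^2/\lambda$ therefore has odd order exactly at the two zeros of $\lambda$, which are $s=(m_A\mp m_C)^2$. These determine $m_A$ and $m_C$.

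Now let $s\to-\infty$, so that $t_+\sim|s|$ and $t_-\to0$. Since $G_{\alpha\alpha}=1/t+O(t^{-2})$, Eq. (B2) gives

$$\partial_sD_{\rm sc}^{\alpha\alpha}\to g,\qquad \partial_sD_{\rm f}^{\alpha\alpha}=-g_-\log|s|+O(1).$$

This separates the two spins when $g_-\ne0$. When $g_-=0$ they are separated by $D_{\rm f}(0)=0<D_{\rm sc}(0)$. The same limits then give $g$ or $g_-$. This proves Result 1.

### 2. Unfolding the Line Shapes

We show that the hypotheses of Result 2 imply $|G_{\alpha\beta}|=|\hat G_{\alpha\beta}|$ on the real axis. Define

$$f_{\alpha\beta}=t^2G_{\alpha\beta}\bar G_{\alpha\beta},\qquad F^\vee(t)=F(ac/t).$$

*Step 1: the folded line shapes agree.* We claim that, in every channel,

$$f+f^\vee=\hat f+\hat f^\vee . \tag{B3}$$

For scalars, Eq. (B2) reads $\partial_sD=-gs[f(t_+)+f(t_-)]/\sqrt\lambda$, and the claim follows from Result 1.

For fermions with diagonalizable $H$, the function $v-tu$ has only simple poles and vanishes at infinity. Regard $I=\int_{t_-}^{t_+}(v-tu)dt$ as a function of $t_+$, with $t_-=ac/t_+$. It is a linear combination of logarithms, so $dI/dt_+$ is a sum of simple poles.

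By Eq. (B2), $I-\hat I=s\langle v-\hat v\rangle/\sqrt\lambda$, which is rational in $t_+$. The derivative of a rational function has no residues, so $I-\hat I$ is constant. It vanishes at $s_{\max}$. Hence $\langle v\rangle=\langle\hat v\rangle$, and differentiating $I=\hat I$ gives $\langle tu\rangle=\langle t\hat u\rangle$. Since $g_-=\hat g_-\ne0$, this is Eq. (B3). Once $H$ is known, $\langle v\rangle$ fixes $g_+$.

*Step 2: the poles.* All functions below are real on the real axis, so we track only their poles in the lower half-plane. Let $\Sigma$ be the set of distinct eigenvalues of $H$, and let $\Sigma^\vee=\{ac/\mu^*:\mu\in\Sigma\}$. The poles of $f$ lie in $\Sigma$, and those of $f^\vee$ lie in $\Sigma^\vee$. These two sets are disjoint by Eq. (7).

Each $\mu\in\Sigma$ is a pole of $\mathrm{tr}\,G$, and hence of some $G_{\alpha\alpha}$. By Eq. (B1), $\bar G_{\alpha\alpha}(\mu)\ne0$, so $\mu$ is a pole of $f_{\alpha\alpha}$. Equation (B3) therefore gives $\Sigma\cup\Sigma^\vee=\hat\Sigma\cup\hat\Sigma^\vee$. Consequently there is a partition

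$$\Sigma=\Sigma_0\cup\Sigma_1,\qquad\text{with}\qquad\hat\Sigma=\Sigma_0\cup\Sigma_1^\vee .$$

Consider

$$\varphi=f-\hat f,\qquad \psi=f-\hat f^\vee .$$

By Eq. (B3), both are odd under $t\to ac/t$. The function $\varphi$ is regular on $\Sigma_0^\vee$, and hence on $\Sigma_0$. Its poles lie in $\Sigma_1\cup\Sigma_1^\vee$, and on $\Sigma_1$ its principal parts are those of $f$. In the same way, the poles of $\psi$ lie in $\Sigma_0\cup\Sigma_0^\vee$, and on $\Sigma_0$ its principal parts are those of $f$.

At the origin, every $\varphi_{\alpha\beta}$ is $O(t^2)$. So is $\psi_{\alpha\beta}$ for $\alpha\ne\beta$, because then $\hat G_{\alpha\beta}=O(t^{-2})$ at infinity.

On the diagonal, $\psi_{\alpha\alpha}(0)=-1$ and $\psi_{\alpha\alpha}(\infty)=1$, so $\psi_{\alpha\alpha}$ must have a pole. Hence

$$\text{every }G_{\alpha\alpha}\text{ has a pole in }\Sigma_0 . \tag{B4}$$

In particular, $\Sigma_0$ is not empty. If $H$ and $\hat H$ are both one-sided, $\Sigma_1$ must then be empty. In that case $\varphi$ has no poles and vanishes at infinity, so $\varphi=0$. This is the unfolding needed for Result 2(b).

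*Step 3: up to three flavors.* We use the following observation. Suppose a rational function $\chi$ is odd under $t\to ac/t$ and is $O(t^2)$ at the origin. Suppose also that its only possible poles are simple ones at $\mu$, $\mu^*$, $ac/\mu$ and $ac/\mu^*$. Then $\chi=O(t^{-2})$ at infinity, so

$$\chi=\frac{{\rm const}\cdot t^2}{(t-\mu)(t-ac/\mu)(t-\mu^*)(t-ac/\mu^*)}.$$

This expression is even under $t\to ac/t$, so $\chi=0$.

It follows that $\varphi=0$ whenever $\Sigma_1$ is empty or consists of one point at which $G$ has a simple pole. For $N\le3$, the only remaining possibility is that $N=3$ and $\Sigma_0=\{\nu\}$, with $\nu$ a simple eigenvalue.

In that case write the residue of $G$ at $\nu$ as $rl^T$, with $Hr=\nu r$ and $l^Tr=1$. By Eq. (B4), all components of $r$ and $l$ are non-zero. For $\alpha\ne\beta$, the observation gives $\psi_{\alpha\beta}=0$. So $f_{\alpha\beta}$ is regular at $\nu$ although $G_{\alpha\beta}$ is not, which forces $G_{\alpha\beta}(\nu^*)=0$.

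Let $q=\det(t-H)$. For $N=3$ and $\alpha\neq\beta$, the polynomial $qG_{\alpha\beta}$ has the form $H_{\alpha\beta}t+{\rm const}$. Hence $qG_{\alpha\beta}=H_{\alpha\beta}(t-\nu^*)$. Evaluating at $\nu$ gives

$$H_{\alpha\beta}=\kappa\,r_\alpha l_\beta\quad(\alpha\ne\beta),\qquad \kappa=\frac{q'(\nu)}{\nu-\nu^*}.$$

Thus $H-\kappa\,rl^T$ is diagonal. It has the eigenvector $r$, with eigenvalue $\nu-\kappa$ and no zero component, so it equals $\nu-\kappa$ times the identity. Therefore

$$H=\nu\,rl^T+(\nu-\kappa)(1-rl^T).$$

Since $rl^T$ is a projector, $G$ has only one pole besides $\nu$, and that pole is simple. So $\varphi=0$ in this case as well.

### 3. Recovering the Phases

Here we assume only that $H$ and $\hat H$ are dissipative and that $|G_{\alpha\beta}|=|\hat G_{\alpha\beta}|$ on the real axis.

The diagonal entries follow from the standard minimum-phase argument. By Eq. (B1), the ratio $b=\hat G_{\alpha\alpha}/G_{\alpha\alpha}$ has no zeros or poles in the closed upper half-plane. Since $b\bar b=1$, it has none in the lower half-plane either. It tends to one at infinity, so $b=1$.

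Because $\mathrm{tr}\,G=q'/q$, it follows that $\hat q=q$. The polynomial matrix $Q=qG$, which is the adjugate of $t-H$, therefore satisfies

$$\hat Q_{\alpha\alpha}=Q_{\alpha\alpha},\qquad |\hat Q_{\alpha\beta}|=|Q_{\alpha\beta}|\quad\text{for real }t. \tag{B5}$$

*One or two flavors.* The case $N=1$ is immediate. For $N=2$, Eq. (B5) and $q$ give $H_{11}$, $H_{22}$, $|H_{12}|$, $|H_{21}|$ and $H_{12}H_{21}$. These fix $H$ up to rephasing.

*Three flavors.* For distinct $\alpha,\beta,\sigma$,

$$Q_{\sigma\sigma}=(t-H_{\alpha\alpha})(t-H_{\beta\beta})-H_{\alpha\beta}H_{\beta\alpha},\qquad 
Q_{\alpha\beta}=H_{\alpha\beta}(t-H_{\sigma\sigma})+H_{\alpha\sigma}H_{\sigma\beta}.$$

The three $Q_{\sigma\sigma}$ give all $H_{\alpha\alpha}$ and all products $H_{\alpha\beta}H_{\beta\alpha}$. Then $q$ gives

$$H_{12}H_{23}H_{31}+H_{13}H_{32}H_{21}. \tag{B6}$$

With $I_{\alpha\beta}=H_{\alpha\beta}^*H_{\alpha\sigma}H_{\sigma\beta}$, we also know

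$$|Q_{\alpha\beta}|^2=|H_{\alpha\beta}|^2|t-H_{\sigma\sigma}|^2+|H_{\alpha\sigma}H_{\sigma\beta}|^2+2\,\mathrm{Re}\big[(t-H_{\sigma\sigma}^*)I_{\alpha\beta}\big].$$

The $t^2$ coefficients give all $|H_{\alpha\beta}|$. The remaining coefficients then give $\mathrm{Re}\,I_{\alpha\beta}$ and $\mathrm{Re}(H_{\sigma\sigma}^*I_{\alpha\beta})$. Since $\mathrm{Im}\,H_{\sigma\sigma}=-W_{\sigma\sigma}\ne0$, these fix the complex number $I_{\alpha\beta}$. This is how the non-zero width fixes the sign of the CP phase.

We may now write $\hat H_{\alpha\beta}=e^{i\phi_{\alpha\beta}}H_{\alpha\beta}$ with $\phi_{\beta\alpha}=-\phi_{\alpha\beta}$. This is a rephasing if $\Omega=\phi_{12}+\phi_{23}+\phi_{31}$ vanishes modulo $2\pi$. There are three cases.

1. If $H_{\alpha\beta}=H_{\beta\alpha}=0$ for some pair, its phase is free, and we choose it so that $\Omega=0$.
2. If some $I_{\alpha\beta}\ne0$, then $\hat I_{\alpha\beta}=e^{\pm i\Omega}I_{\alpha\beta}$ gives $\Omega=0$.
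3. Otherwise, every choice of one non-zero entry from each pair forms a directed cycle. Reversing one arrow destroys a cycle, so each pair has exactly one non-zero entry. Exactly one term of Eq. (B6) is then non-zero, and again $\Omega=0$.

This proves Result 2(a).

*Four or more flavors.* We impose two conditions on $H$, and neither on $\hat H$:

- (i) For each $\alpha$, the polynomials $Q_{\alpha\alpha}$ and $q$ have no common zero.
- (ii) For each $\beta\ne1$, the polynomials $Q_{\beta1}$ and $\bar Q_{1\beta}$ have no common zero.

Fix $\beta\neq1$ and let $V=Q_{1\beta}Q_{\beta1}$, which has degree at most $2N-4$. Jacobi's identity for minors of the adjugate says that $q$ divides $Q_{11}Q_{\beta\beta}-V$. By (i), $V$ is therefore coprime to $q$. By Eq. (B5), $V-\hat V=qk$ for a polynomial $k$ of degree at most $N-4$.

The relation $V\bar V=\hat V\bar{\hat V}$ now becomes

$$q\,k\,\bar{\hat V}=-V\,\bar q\,\bar k .$$

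The zeros of $q$ and $\bar q$ lie in opposite half-planes, so $q$ is coprime to $V\bar q$. Hence $q$ divides $\bar k$, and the degree bound forces $k=0$.

Thus $\hat V=V$. Together with Eq. (B5), this gives

$$\frac{\hat Q_{\beta1}}{Q_{\beta1}}=\frac{Q_{1\beta}}{\hat Q_{1\beta}}=\frac{\bar{\hat Q}_{1\beta}}{\bar Q_{1\beta}} .$$

By (ii), this ratio has no finite poles. It has unit modulus on the real axis, so it is a constant phase. Hence $\hat Ge_1=\Phi Ge_1$ for a diagonal unitary $\Phi$.

Expanding at large $t$ gives $\hat H^je_1=\Phi H^je_1$ for all $j\geq0$. The vectors $H^je_1$ span $\mathbb C^N$, because by (i) $G_{11}$ has $N$ poles counted with multiplicity. Therefore $\hat H\Phi=\Phi H$.

It remains to show that (i) and (ii) hold almost everywhere. They hold whenever the corresponding resultants are non-zero, and these are polynomials in the real and imaginary parts of $H$. So one example suffices. Take distinct diagonal entries $d_j$ in the lower half-plane, and set all off-diagonal entries equal to a small $\eta>0$.

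The residue of $G_{\alpha\alpha}$ at the pole near $d_j$ is $1+O(\eta^2)$ if $j=\alpha$, and $\eta^2/(d_j-d_\alpha)^2+O(\eta^3)$ otherwise. This gives (i). Both $Q_{\beta1}/\eta$ and $Q_{1\beta}/\eta$ are monic of degree $N-2$ and tend to $\prod_{j\ne1,\beta}(t-d_j)$. Their zeros thus lie in the lower half-plane, which gives (ii). This proves Result 2(b).

## Appendix C: Small Widths

### 1. Edge Profile and Tail

Put $\gamma=\epsilon m^2$. Since $h$ has no real eigenvalue,

$$\|(t-H)^{-1}\|\le \frac{\rm const}{\gamma+|t-m^2|}$$

for real $t$. By Eq. (16), including $\Delta$ therefore multiplies $G$ by a matrix $1+O(\epsilon)$, uniformly in $t$. Also $\sqrt H=m+O(\epsilon)$.

For the edge, substitute $t=m^2+\gamma r$ in Eq. (8) or (12). The integrand of $\epsilon D$ is bounded by ${\rm const}/(1+r^2)$, so dominated convergence applies. At $t=m^2$ and $s=s_0$ we have $p=m^2s_0$ and $p-st=0$. The range of $r$ tends to $(\tau,\infty)$ if $m^2<m_Am_C$, and to $(-\infty,-\tau)$ otherwise. In the second case we send $r\to-r$ and conjugate the amplitude. This gives Eq. (17).

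For the tail, $m^2$ lies outside $[t_-,t_+]$, so $G\to1/(t-m^2)$ uniformly. Expand the quadratic weight about $m^2$ and use $(t_+-m^2)(t_--m^2)=m^2(s-s_0)$. This gives Eq. (18).

*Proof of Result 3(a).* The tail is positive, and the argument of Appendix B 1 applies to it and gives $m_A$ and $m_C$. It is analytic on $(s_0,s_{\max})$ and diverges at $s_0$, which fixes $s_0$. Hence $\hat m^2$ equals $m^2$ or $ac/m^2$.

As a function of $t_+$, the tail is a rational function plus $P(s)\Lambda$, where

$$\Lambda=\log\frac{t_+(t_+-m^2)}{ac-m^2t_+}.$$

The polynomial $P$ has degree one for fermions. For scalars it is the constant $g(a+c-2m^2)$.

Suppose $\hat m^2=ac/m^2$. Then $\Lambda+\hat\Lambda=\log(t_+^2/ac)$, so $(P+\hat P)\Lambda-\hat P\log(t_+^2/ac)$ must be rational. Continuation around $t_+=m^2$ gives $P+\hat P=0$, and continuation around $t_+=0$ then gives $\hat P=0$. Both models are then scalar, with $2m^2=a+c=2\hat m^2$. This contradicts $m^2\ne m_Am_C$.

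So $\hat m=m$. Continuation around $t_+=m^2$ now gives $P=\hat P$, which fixes the spin.

*Proof of Result 3(b).* Differentiating Eq. (17) gives $|[(\tau-E)^{-1}]_{\alpha\beta}|^2$ up to a common factor. The factor is fixed by the $1/\tau^2$ behavior of the diagonal entries. The matrix $E$ is dissipative, so Appendix B 3 applies to it.

*Proof of Result 3(c).* Apply the following to $E$ in place of $H$. As in Appendix B 3, the data give $G_{11}$ and $G_{22}$. Their poles and residues give the three eigenvalues and all $|U_{1j}|$ and $|U_{2j}|$.

Choose the column phases of $U$ so that $U_{1j}>0$. The numbers $c_j=U_{1j}U_{2j}^*$ form a triangle with known side lengths, so they are fixed up to a common phase and complex conjugation. If $J=0$, conjugation is itself a common phase. If $J\neq0$, conjugation reverses the sign of $J$.

That sign follows from Eq. (14). The coefficient of $J$ there vanishes only if the $z_j$ are collinear, that is, if $t$ lies on the circle or line through the three eigenvalues. This happens for at most two real values of $t$. So the second row of $U$ is fixed up to a phase, and unitarity fixes the third row up to a phase.

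### 2. Number of Events

Set $m=1$. The symbols $\lesssim$ and $\asymp$ denote bounds with constants independent of $\epsilon$, $x$, $\theta$ and $n$. For $|r-1|\le\epsilon$, define

$$\rho(t)=\frac1{(t-r)^2+\epsilon^2},\qquad F_r(s)=\int_{t_-}^{t_+}p\,\rho\,dt .$$

An unmixed flavor with squared mass $r$ has event density $\mathcal LF_r$, where $\mathcal L$ is the normalization. Since $\int F_r\,ds\asymp1/\epsilon$, we have $\mathcal L\asymp n\epsilon$. Integration by parts gives

$$\partial_rF_r=-\big[p\rho\big]_{t_-}^{t_+}+\int_{t_-}^{t_+}p'\rho\,dt . \tag{C1}$$

Let $t_e$ be whichever of $t_\pm$ equals $1$ at $s=s_0$.

*Sufficiency.* Let $n_\alpha$ count the events with $|s-s_0|\le\epsilon$ in which $X$ has flavor $\alpha$. In this window $|t_e-r|\lesssim\epsilon$, so $F_r\asymp1/\epsilon$. The boundary term at $t_e$ dominates Eq. (C1), so $\partial_rF_r$ has a fixed sign and magnitude $\asymp1/\epsilon^2$.

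Since $\sum_\beta|G_{\alpha\beta}|^2=\sum_jU_{\alpha j}^2/|t-\mu_j|^2$, the event densities for $\alpha=1$ and $\alpha=2$ differ by $\mathcal L\cos2\theta\,(F_{1-\epsilon x}-F_{1+\epsilon x})$. Therefore

$$|\mathbb E(n_1-n_2)|\asymp n\epsilon\,x\,|\cos2\theta|,\qquad \mathrm{Var}(n_1-n_2)\asymp n\epsilon .$$

Moreover, for $|t-1|\le\epsilon$,

$$|G_{12}|^2=\frac{\epsilon^2x^2\sin^22\theta}{|t-\mu_1|^2|t-\mu_2|^2}\ge\frac{x^2\sin^22\theta}{25\,\epsilon^2}.$$

The expected total number of opposite-flavor events is thus $\gtrsim nx^2\sin^22\theta$.

Declare a splitting if there is an opposite-flavor event, or if

$$|n_1-n_2|>(n\epsilon)^{1/2}(n\epsilon x^2)^{1/4}.$$

Suppose $n\epsilon x^2\to\infty$. At zero splitting there are no opposite-flavor events, and by Chebyshev's inequality the threshold is exceeded with probability tending to zero. At splitting $x$ with $\cos^22\theta\ge1/2$, the same inequality shows that the threshold is exceeded with probability tending to one. If $\cos^22\theta<1/2$, an opposite-flavor event occurs with probability tending to one. All these bounds are uniform in $\theta$.

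*Necessity.* We first show that

$$\int_0^{s_{\max}}\frac{(\partial_rF_r)^2}{F_r}\,ds\lesssim\frac1{\epsilon^2}. \tag{C2}$$

We have $F_r\asymp\int_{t_-}^{t_+}\rho\,dt$ for all $s$. For $s\le s_0/2$ both sides are $\asymp1/\epsilon$. For $s\ge s_0/2$ it follows from $p(t)\ge st\ge s_0c/2$. The last term of Eq. (C1) is therefore $\lesssim F_r$ in magnitude, and contributes $\lesssim1/\epsilon$ to Eq. (C2).

For the boundary terms, fix a small $\delta>0$. If $|s-s_0|\ge\delta$, they are bounded and $F_r\gtrsim\sqrt\lambda$. Since $1/\sqrt\lambda$ is integrable, this region contributes $O(1)$.

If $|s-s_0|\le\delta$, put $d=\epsilon+|t_e-r|$. The boundary terms are $\lesssim d^{-2}$. The integration range contains an interval of length $d$ ending at $t_e$, on which $\rho\gtrsim d^{-2}$, so $F_r\gtrsim1/d$. As $|\partial_st_e|\asymp1$, this region contributes $\lesssim\int d^{-3}ds\lesssim\epsilon^{-2}$. This proves Eq. (C2).

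At $\theta=0$, the two same-flavor event densities are $\mathcal LF_{1\mp\epsilon x}$, and there are no other events. By the Cauchy-Schwarz inequality and Eq. (C2),

$$\mathcal H^2\equiv\mathcal L\sum_\pm\int\Big(\sqrt{F_{1\pm\epsilon x}}-\sqrt{F_1}\Big)^2ds\lesssim\mathcal L\,\frac{(\epsilon x)^2}{\epsilon^2}\asymp n\epsilon x^2 .$$

The Hellinger affinity of the two Poisson processes is $e^{-\mathcal H^2/2}$, so their total variation distance is at most $(1-e^{-\mathcal H^2})^{1/2}$. If $n\epsilon x^2\to0$, this tends to zero, and the two error probabilities of any test sum to $1-o(1)$. This proves Result 4.
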